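\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\alph*)}}

\newcommand{\NM}{\trianglelefteq}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathbf C}
\newcommand{\NN}{\mathbf N}
\newcommand{\OO}{\mathbf O}
\newcommand{\ZZ}{\mathbf Z}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Cossey's conjecture on lifts of Brauer characters for the prime two}
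\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite solvable group, and let $\varphi$ be an irreducible $2$-Brauer character of $G$ with vertex $Q$. We prove that $\varphi$ has at most $|Q:Q'|$ lifts to ordinary characters. This settles the case $p=2$ of a conjecture posed by Cossey in 2007. As a consequence, the number of irreducible characters of $G$ that remain irreducible modulo $2$ is bounded in terms of the $2$-weights of $G$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite $p$-solvable group $G$. A {\bf lift} of $\varphi\in\IBr(G)$ is a character $\chi\in\Irr(G)$ whose restriction $\chi^0$ to the $p$-regular elements equals $\varphi$. Lifts exist by the Fong--Swan theorem, and we write $L(\varphi)$ for the set of all of them. A {\bf vertex} of $\varphi$ is a Green vertex of the simple module affording $\varphi$.

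Vertices govern two basic counting problems. The first asks how many irreducible Brauer characters have a given vertex $Q$. Its answer involves the {\bf $p$-weights} $(Q,\tau)$, where $\tau\in\Irr(\NN_G(Q)/Q)$ has $p$-defect zero; see \cite{IN}.

\begin{thm}[Isaacs--Navarro]\label{IN}
Let $Q$ be a $p$-subgroup of a $p$-solvable group $G$. The number of members of $\IBr(G)$ with vertex $Q$ equals the number of $p$-weights of $G$ of the form $(Q,\tau)$.
\end{thm}

Chang and Jin \cite{CJ} showed that the weights still give an upper bound for the $\pi$-partial characters of an arbitrary $\pi$-separable group.

The second problem asks how many lifts each of these Brauer characters has. In 2007, Cossey \cite{C} conjectured that
\[|L(\varphi)|\le |Q:Q'|\]
whenever $\varphi$ has vertex $Q$. Equality holds if $G$ is a $p$-group. The following cases were established in \cite{C}, \cite{CL1} and \cite{CLN}, and the last of them was extended in \cite{ZCJ}.

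\begin{thm}[Cossey, Cossey--Lewis, Cossey--Lewis--Navarro]
Cossey's conjecture holds if $|G|$ is odd, if $Q$ is abelian, or if $p$ is odd and $Q\NM G$.
\end{thm}

When $p$ is odd, the vertex characters of a lift are linear \cite{N2,CL2}, so there is a natural way to attach linear characters of $Q$ to lifts. This fails for $p=2$. For example, the irreducible $2$-Brauer character of degree $2$ of $\mathrm{GL}_2(3)$ has a quaternion vertex $Q$ and three lifts. Two of these restrict irreducibly to $Q$, and they lie over a character of $\ZZ(Q)$ that does not extend to $Q$. Weaker forms of the conjecture for $p=2$, based on linear Navarro vertices, were obtained by Jin and Wang \cite{JW} and by Zhang, Chang, Jin and Wang \cite{ZCJW}. As far as we know, the conjecture itself was open for $p=2$ even when $Q$ is normal.

Our main result proves it for $p=2$ without any restriction. Recall that $2$-solvable groups are solvable, by the Feit--Thompson theorem.

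\begin{thmA}\label{thm:A}
Let $G$ be a solvable group, and let $\varphi$ be an irreducible $2$-Brauer character of $G$ with vertex $Q$. Then
\[|L(\varphi)|\le |Q:Q'|.\]
\end{thmA}

The proof is an induction over a normal $2$-subgroup $R$. We show that a nonlinear character of $R$ lying under a lift determines a product of sets of size $3$ or $5$, which we call a cube, inside a group $A$ of linear characters of $R$ (Theorem \ref{spin}). The heart of the paper is a packing inequality for cubes (Theorem \ref{pack}). It lets linear and nonlinear characters of $R$ be counted together against the $Q$-fixed points of $A$. For cubes that are single points it reduces to a bound of the kind proved by Lewis \cite{L}. A nonlinear character does not tell us where in $A$ its cube should be placed. Lemma \ref{affine} and Theorem \ref{quot} control this ambiguity.

Together with Theorem \ref{IN}, Theorem \ref{thm:A} gives a local bound for the number of characters that remain irreducible modulo $2$.

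\begin{corA}\label{cor:B}
Let $G$ be a solvable group. The number of $\chi\in\Irr(G)$ with $\chi^0\in\IBr_2(G)$ is at most $\sum|Q:Q'|$, where the sum runs over the conjugacy classes of $2$-weights $(Q,\tau)$ of $G$.
\end{corA}

From now on $p=2$, and $k$ is an algebraically closed field of characteristic $2$. Groups and the sets they act on are finite, and modules are finite-dimensional. We identify simple modules with their Brauer characters. We write $\Lin(G)$ for the group of linear characters of $G$, and $\Omega^G$ for the fixed points of $G$ on $\Omega$. Other notation follows \cite{I1} and \cite{N1}.

\section{Preliminaries}

This section collects what we need about vertices and about induction of simple modules.

\subsection{Vertices}
If a simple module $V$ is induced from $\eta$, then $\eta$ is simple and its vertices are vertices of $V$. Normal $2$-subgroups act trivially on simple modules and lie in all of their vertices. We use these facts without comment.

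\begin{lem}\label{vertex}
Let $G$ be solvable, and let $V$ be a simple $kG$-module with vertex $Q$.
\begin{enumerate}
\item $|Q|=|G|_2/(\dim V)_2$, and $V_Q$ has an indecomposable summand of odd dimension.
\item The projective cover of $V$ has dimension $|G|_2(\dim V)_{2'}$.
\item If $N\NM G$, then $Q\cap N$ is a vertex of a simple summand of $V_N$.
\item Let $C\le R$ be normal subgroups of $G$ such that $R/C$ is a $2$-group and $V_C$ is homogeneous. Then every $kC$-submodule of $V$ is $R$-stable, and $R=(Q\cap R)C$.
\end{enumerate}
\end{lem}

\begin{proof}
By a theorem of Huppert, $V$ is induced from a module of odd dimension, and this gives (a). Part (b) is Fong's dimension formula. For both results, see Chapter 10 of \cite{N1}.

By (a), $V_{Q\cap N}$ has an indecomposable summand of odd dimension. Hence $Q\cap N$ lies in a vertex of some simple summand of $V_N$. By Mackey's formula, that vertex has order at most $|Q\cap N|$. This proves (c).

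In (d), Green's theorem \cite[Theorem 8.11]{N1} shows that $V_R$ is a multiple of a simple module that remains simple on $C$. So $kC$ and $kR$ have the same image in $\End_k(V)$. Also, $|Q\cap R:Q\cap C|=|R:C|$ by (a) and (c).
\end{proof}

\subsection{A criterion for simplicity}
The next lemma is close to Isaacs' theorems on irreducible induction and restriction of canonical lifts; see \cite{I2}. We give a direct proof.

\begin{lem}\label{brick}
Let $G$ be solvable and $U\le G$.
\begin{enumerate}
\item If $\eta$ is a simple $kU$-module and $\End_G(\Ind_U^G\eta)=k$, then $\Ind_U^G\eta$ is simple.
\item If $V$ is a simple $kG$-module and $\End_U(V)=k$, then $V_U$ is simple.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts for all twisted group algebras $k_\alpha G$, by induction on $|G|$ and then on $|G:U|$. Passing through intermediate subgroups, we may assume that $U$ is maximal. Let $K$ be its core.

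Suppose that $K>1$. Let $\kappa$ be a simple summand of $\eta_K$ or of $V_K$, and let $\eta_\kappa$ or $V_\kappa$ be the corresponding homogeneous component. Modules of $G_\kappa$ that restrict to multiples of $\kappa$ correspond to modules of a twisted group algebra of $G_\kappa/K$, compatibly with induction and restriction. In (a), the module $\Ind_{U_\kappa}^{G_\kappa}\eta_\kappa$ has only scalar endomorphisms, so it is simple by induction. In (b), $V_U$ is indecomposable, so it is induced from the restriction of $V_\kappa$ to $U_\kappa$. That restriction has only scalar endomorphisms, so it is simple by induction. The Clifford correspondence finishes both cases.

Now let $K=1$. Then $G=E\rtimes U$, where $E$ is an elementary abelian $q$-group on which $U$ acts faithfully and irreducibly. Put $\Lambda=k_\alpha E$. A nonscalar element of $\Lambda$ fixed by $U$ gives a nonscalar endomorphism of $\Ind_U^G\eta=\Lambda\otimes\eta$, by right multiplication.

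If $q=2$, then $\Lambda\cong kE$ canonically. The sum of the elements of $E$ shows that the hypothesis of (a) fails. Part (b) holds because $E$ acts trivially on $V$.

Let $q$ be odd. The commutator form $c$ of $\alpha$ on $E$ is nondegenerate or trivial. Suppose it is nondegenerate. The homogeneous bases $(u_x)_{x\in E}$ of $\Lambda$ satisfying $u_xu_y=c(x,y)^{(q+1)/2}u_{xy}$ form an affine space over $\Hom(E,k^\times)$. Here $U\neq1$, so $U$ has a normal $q'$-subgroup with no nontrivial fixed points on $\Hom(E,k^\times)$. Hence $U$ stabilizes one such basis and fixes $\sum_xu_x$. Since $\Lambda$ is a full matrix algebra, this element does not act as a scalar on any nonzero module. So both hypotheses fail.

Finally, suppose that $\Lambda$ is commutative. In (b), $V$ is induced from an eigenspace $V_\nu$ of $\Lambda$, which is simple for $U_\nu$. Thus $V_U=\Ind_{U_\nu}^UV_\nu$, and we apply (a) in $U$. In (a), $U$ must be transitive on the primitive idempotents $\nu$ of $\Lambda$. So $\Ind_U^G\eta$ is induced from the $EU_\nu$-module $\nu\otimes\eta$, on which $E$ acts by scalars. It follows that $\End_{U_\nu}(\eta)=k$. By (b) in $U$, the module $\nu\otimes\eta$ is simple, and the Clifford correspondence applies again.
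\end{proof}

\subsection{Gradings}
Let $V$ be a simple $kG$-module and $\Omega$ a $G$-set. An {\bf $\Omega$-grading} of $V$ is a decomposition $V=\bigoplus_{\omega\in\Omega}V_\omega$ with $gV_\omega=V_{g\omega}$ for all $g\in G$. We write $\gr(V,\Omega)$ for the number of $\Omega$-gradings.

The nonzero components of a grading are permuted transitively, and each of them induces $V$. Conversely, if a $kG_\omega$-module $\eta$ induces $V$, then $\Hom_{G_\omega}(\eta,V)$ is one-dimensional. So $\eta$ is isomorphic to the $\omega$-component of exactly one grading.

\begin{lem}\label{grad}
Let $V$ be a simple $kG$-module.
\begin{enumerate}
\item Let $\Omega\to\Xi$ be a $G$-map, and fix a $\Xi$-grading with $V_\xi\ne0$. The $\Omega$-gradings that refine it correspond bijectively to the gradings of the $kG_\xi$-module $V_\xi$ by the fibre over $\xi$.
\item Let $\eta$ be a nonzero component of some grading of $V$. Then $\gr(\eta,\Omega)\le\gr(V,\Omega)$. Equality holds if $\eta=\bigoplus_\omega(\eta\cap V_\omega)$ for every $\Omega$-grading of $V$.
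\item Equality holds in (b) if $\eta$ is a homogeneous component of $V_C$, where $C\NM G$ acts trivially on $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Translating by $G$, we can extend a grading of a component uniquely to $V$, and we recover it by intersecting with that component. This gives (a) and (b). In (c), each $V_\omega$ is a $kC$-submodule, so (b) applies.
\end{proof}

Suppose that $V$ has vertex $Q$. For a $kQ$-module $M$, let $m(M)$ be the number of summands with vertex $Q$ in a decomposition of $M$ into indecomposables. Then $m$ is additive, $m(V)>0$, and $m$ vanishes on modules induced from proper subgroups. So for every grading,
\begin{equation}\label{eq:m}
m(V)=\sum m(V_\omega),
\end{equation}
where the sum runs over the components that have $Q$ as a vertex.

\begin{lem}\label{colour}
Let $V$ be simple with vertex $Q$, and let $\mathcal G$ be a set of $\Omega$-gradings of $V$. Consider the projections $\varepsilon_\omega$ onto those components of members of $\mathcal G$ that have $Q$ as a vertex. Suppose that the points $\omega$ that occur can be coloured with $t$ colours so that $\varepsilon_\omega\tilde\varepsilon_\xi=0$ for any two such projections, whenever $\omega\ne\xi$ have the same colour. Then $|\mathcal G|\le t$.
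\end{lem}

\begin{proof}
The $\omega$-components of two different gradings, if both nonzero, are nonisomorphic simple $kG_\omega$-modules. So the product of their projections is zero. Hence all the projections of one colour are mutually orthogonal, and the values of $m$ on their images add up to at most $m(V)$. Summing over the colours and using \eqref{eq:m}, we get $|\mathcal G|\,m(V)\le t\,m(V)$.
\end{proof}

Let $G$ act on an abelian group $A$. An {\bf affine $G$-space} over $A$ is a $G$-set $\Omega$ with a regular action of $A$ such that $g(\omega+a)=g\omega+ga$.

\begin{lem}\label{affine}
Let $G$ be solvable, let $V$ be a simple $kG$-module, and let $\Omega$ be an affine $G$-space over an abelian $2$-group $A$. Then $\gr(V,\Omega)\le\gr(V,A)$.
\end{lem}

\begin{proof}
We use induction on $|A|$ and then on $|G|$. Let $C$ be the kernel of the action on $\Omega$. It acts trivially on $A$, so by Lemma \ref{grad}(c) we may assume that $V_C$ is homogeneous. The case $C=G$ is clear. Otherwise, let $R/C$ be a minimal normal subgroup of $G/C$. If $\Omega^R$ is nonempty, then it is an affine $G$-space over $A^R$, and $A^R<A$.

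If $R/C$ is a $2$-group, then every grading is supported on $\Omega^R$, by Lemma \ref{vertex}(d). By induction, $\gr(V,\Omega)\le\gr(V,A^R)\le\gr(V,A)$.

If $|R/C|$ is odd, then $\Omega\cong[A,R]\times\Omega^R$ and $A=[A,R]\times A^R$. Apply Lemma \ref{grad}(a) to the two projections onto $[A,R]$, and apply the inductive hypothesis to their fibres.
\end{proof}

\subsection{Character triples}
We use the following standard form of Clifford theory; see Chapter 11 of \cite{I1} and Chapter 8 of \cite{N1}.

\begin{lem}\label{triple}
Let $N\NM U$ be a $2$-group (respectively, a group of odd order), and let $\theta\in\Irr(N)$ be $U$-invariant. There is a central extension $\tilde U$ of $U$ by a cyclic group $Z^*$ of $2$-power order (respectively, odd order), containing $N$ as a normal subgroup, such that the following hold.
\begin{enumerate}
\item $\theta$ extends to some $\hat\theta\in\Irr(\tilde U)$. If $N$ is a $2$-group, we can take $\det\hat\theta$ to have $2$-power order.
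\item For some $\lambda^*\in\Lin(Z^*)$, the map $\psi^*\mapsto\hat\theta\psi^*$ is a bijection $\Irr(\tilde U/N\,|\,\lambda^*)\to\Irr(U|\theta)$.
\item If $|N|$ is odd, multiplication by $\hat\theta^0$ is an injection $\IBr(\tilde U/N)\to\IBr(\tilde U)$.
\end{enumerate}
\end{lem}

\section{Frames and cubes}

Let $A$ be an abelian $2$-group, written additively. A {\bf simplex} in $A$ is a set of $q\in\{3,5\}$ elements of order $2$ that has sum zero and spans a subgroup of order $2^{q-1}$. A {\bf frame} is a set $\F=\{\Sigma_1,\dots,\Sigma_n\}$ of simplices, with $n\ge0$, whose spans $W_i$ form a direct sum $W$. Put $q_i=|\Sigma_i|$. The space $W$ carries a nondegenerate alternating form $f$, the {\bf form of the frame}. It is defined by the rules that the $W_i$ are mutually orthogonal and that $f(x,y)=1$ for distinct $x,y\in\Sigma_i$.

The {\bf cube} with frame $\F$ and centre $\delta\in A$ is the set
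\[\Delta=\delta+\Sigma_1+\dots+\Sigma_n.\]
We identify $\Delta$ with $\prod\Sigma_i$ and write $a_i$ for the coordinates of $a\in\Delta$. Two points $a,b$ are {\bf antipodal} if $a_i\ne b_i$ for all $i$. Any two points have a common antipode.

Give $k\Delta=\bigotimes k\Sigma_i$ the bilinear form for which the basis $\{[a]:a\in\Delta\}$ is orthonormal. Let $\sigma_i\le k\Sigma_i$ consist of the vectors with coefficient sum zero, and put
\[\sigma=\sigma_\F=\bigotimes_i\sigma_i .\]
This is a nondegenerate subspace whose dimension is a power of $2$. It is a module for any group that acts on $A$ and stabilizes $\F$. The orthogonal projection of $[a]$ onto $\sigma$ is $e_a=\bigotimes e_{a_i}$, where $e_x=\sum_{y\in\Sigma_i,\,y\ne x}[y]$. For fixed $a$, the vectors $e_b$ with $b$ antipodal to $a$ form a basis of $\sigma$. Also,
\begin{equation}\label{eq:anti}
(e_a,e_b)\ne0\quad\text{if and only if $a$ and $b$ are antipodal.}
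\end{equation}

\subsection{Intersections of cubes}

\begin{lem}\label{rado}
Let $\Delta$ and $\Gamma$ be cubes in $A$.
\begin{enumerate}
\item The set $\Delta$ determines its centre and its frame.
\item Let $\tilde e_a$ denote the vectors defined above for $\Gamma$. The tensors $e_a\otimes\tilde e_a$ with $a\in\Delta\cap\Gamma$ are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
The elements of $\Delta$ add up to $|\Delta|\delta$, and $|\Delta|$ is odd. So $\delta$ is determined. Let $w$ be a difference of two points of $\Delta$, and let $j$ be the number of its nonzero components in the $W_i$. The number of pairs in $\Delta\times\Delta$ with difference $w$ is an odd multiple of $2^j$, so $j$ is determined. The differences with $j=1$ span the $W_i$. Two of them lie in different $W_i$ exactly when their sum is a difference with $j=2$. This recovers the $W_i$, and hence the $\Sigma_i$.

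For (b), fix $a\in\Delta\cap\Gamma$. To each simplex $\Sigma$ of $\Delta$ attach the set $\{x+y:y\in\Sigma,\ y\ne x\}$, where $x$ is the coordinate of $a$ in $\Sigma$. Do the same for $\Gamma$. Each of these sets spans an $\mathbb F_2$-space of dimension at least $2$. So $r$ of the sets from $\Delta$ and $s$ of the sets from $\Gamma$ together span a space of dimension at least $2\max(r,s)\ge r+s$.

Rado's theorem \cite{R} says that a finite family of sets of vectors has linearly independent representatives if every $j$ of the sets span a space of dimension at least $j$. We therefore obtain antipodes $b\in\Delta$ and $c\in\Gamma$ of $a$ such that the subspaces $B$ and $\tilde B$, spanned by the coordinatewise differences of $a$ with $b$ and with $c$, meet trivially. The vector $u=\bigotimes([a_i]+[b_i])\in\sigma$ has support $a+B$. The analogous vector $\tilde u$ for $\Gamma$ has support $a+\tilde B$. Hence, for $x\in\Delta\cap\Gamma$, the product $(u,e_x)(\tilde u,\tilde e_x)$ is $1$ if $x=a$ and is $0$ otherwise.
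\end{proof}

\subsection{Cubes and vertices}

\begin{lem}\label{antipode}
Let a solvable group $U$ act on $A$ and stabilize a cube $\Delta$. Let $\eta$ be a $kU$-module such that $\sigma\otimes\eta$ is simple, and let $Q_1$ be a vertex of $\eta$.
\begin{enumerate}
\item The stabilizer of $\Sigma_i$ in $U$ acts on $\Sigma_i$ as $\AGL_1(q_i)$.
\item $Q_1$ fixes a unique point $a\in\Delta$ and is transitive on the antipodes of $a$. The stabilizer $Q$ in $Q_1$ of an antipode $b$ is a vertex of $\sigma\otimes\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $\sigma$ and $\eta$ are simple. A proper nonzero submodule of $\sigma_i$ for the stabilizer of $\Sigma_i$ would give one of $\sigma$, by tensor induction. So $\sigma_i$ is simple for this stabilizer. A solvable permutation group of degree $q_i$ with this property is transitive, so it lies in $\AGL_1(q_i)$. Its point stabilizer has order at least $\dim\sigma_i=q_i-1$. This proves (a).

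Since $|\Delta|$ is odd, $Q_1$ fixes some $a$. Then $\sigma_{Q_1}$ is the permutation module on the antipodes of $a$. So $\eta_Q$ is a summand of $(\sigma\otimes\eta)_Q$. By Lemma \ref{vertex}(a), $\eta_Q$ has an indecomposable summand of odd dimension. Hence $Q$ lies in a vertex of $\sigma\otimes\eta$, and such a vertex has order $|Q_1|/\dim\sigma$. As there are only $\dim\sigma$ antipodes, the action is transitive and $Q$ is a vertex.

If $Q_1$ fixed another point $c$, then the antipodes that agree with $c$ wherever $c$ differs from $a$ would form a proper nonempty invariant set. This is impossible.
\end{proof}

\begin{lem}\label{sign}
In Lemma \ref{antipode}, let $\mathcal E$ be a $U$-invariant subset of $\F$, and put $\mathcal B=\prod_{\Sigma_i\in\mathcal E}(\Sigma_i\setminus\{a_i\})$. Suppose that $X\le U_a$ is transitive on $\mathcal B$, with point stabilizer $Y$. Then
\[|X:X'Y|\le|\mathcal B^Y|.\]
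\end{lem}

\begin{proof}
By Lemma \ref{antipode}(a), each set $\Sigma_i\setminus\{a_i\}$ carries a canonical regular cyclic group. Its Cayley graph, with respect to the set of all generators, is an edge or a square. The Cartesian product of these graphs is an $X$-invariant hypercube graph on $\mathcal B$. An element of $Y$ that stabilizes some $\Sigma_i\in\mathcal E$ fixes two points of it, so acts trivially on it. Consequently $|\mathcal B^Y|=2^r$, where $r$ is the number of $Y$-orbits on the neighbours of the base point. This is also the number of $X$-orbits on oriented edges.

Let $\Pi$ be the abelian group generated by these $r$ orbits, subject to two kinds of relations: reversing an edge changes its sign, and the sum around each square is zero. Taking differences along edges of the natural map $\mathcal B\to X/X'Y$ gives a surjection $\Pi\to X/X'Y$.

The group $\Pi$ is finite. Indeed, a homomorphism $\Pi\to\mathbb Z$ is given by the differences along edges of a function $h:\mathcal B\to\mathbb Z$. Then $h(xu)-h(u)$ does not depend on $u\in\mathcal B$, and it defines a homomorphism $X\to\mathbb Z$. This is zero, so $h$ is constant.

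Write $r=r_1+2r_2$, where $r_1$ orbits are fixed by reversal. Then $\Pi$ has $r_1+r_2$ generators, of which $r_1$ satisfy $2x=0$. Choose $r_2$ square relations that complete these $r_1$ relations to a nonsingular matrix. Each new row has length at most $4$. By Hadamard's inequality, $|\Pi|\le2^{r_1}4^{r_2}=2^r$.
\end{proof}

\subsection{The frame of a lift}

\begin{thm}\label{spin}
Let $X$ be solvable with a normal $2$-subgroup $R$. Let $\hat\theta\in\Irr(X)$, and suppose that $\theta=\hat\theta_R$ and $\hat\theta^0$ are irreducible and that $\det\hat\theta$ has $2$-power order. Then there is an $X$-invariant frame $\F$ in $\Lin(R)$ with the following properties.
\begin{enumerate}
\item The span $W$ of $\F$ is $\{\mu\in\Lin(R):\mu\theta=\theta\}$.
\item $\hat\theta^0=\sigma_\F$.
\item $\theta_{R'}$ is a multiple of a linear character that depends only on $\F$.
\end{enumerate}
\end{thm}

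\begin{proof}
Let $B\le R$ be normal in $X$, with $B'\le\ker\theta$. If $\theta_B$ were not homogeneous, then $\hat\theta$ would be induced from a subgroup not containing $R$. Then $R$ would act nontrivially on the simple module $\hat\theta^0$, which is absurd. So $B\le\ZZ(\theta)$.

In particular, every characteristic abelian subgroup of $R/\ker\theta$ is central. The penultimate nontrivial term of the lower central series then shows that this group has class at most $2$. If $E=R/\ZZ(\theta)$ had exponent $2^e>2$, the $2^{e-1}$-th powers would generate a noncentral characteristic abelian subgroup. So $E$ is elementary abelian. Commutation makes $E$ a symplectic $\mathbb F_2$-space with no nonzero $X$-invariant isotropic subspace. The character $\theta$ vanishes off $\ZZ(\theta)$, so its stabilizer in $\Lin(R)$ is $W=\Lin(E)$. We identify $W$ with $E$ by the form. It suffices to find an invariant frame that spans $E$, whose form is the given one, and which satisfies (b). Then (c) follows, because the frame determines $\ZZ(\theta)$ and the commutator form.

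Let $x\in X$ have odd order. Coset representatives of $\ZZ(\theta)$ in $R$ give a basis of the endomorphism algebra of a module affording $\theta$. The element $x$ permutes the corresponding lines. On each fixed line it acts by a root of unity of both odd and $2$-power order. Hence $|\hat\theta(x)|^2=|\CC_E(x)|$. Also, the restriction of $\hat\theta$ to $R\langle x\rangle$ is the unique extension of $\theta$ whose determinant has $2$-power order. So its values lie in $\mathbb Q(\theta)$, and thus $\hat\theta(x)\in\mathbb Q$.

There is at most one rational-valued Brauer character $s$ with $s(x)^2=|\CC_E(x)|$ for all $x$ of odd order. Indeed, the congruences $s(x)\equiv s(x^r)\pmod r$, for odd primes $r$, determine the signs by induction on the order of $x$. The spin module of $\Sp(E)$ affords such a character. Its value is $s_E(x)=\prod_j(t_j^{1/2}+t_j^{-1/2})$, where the $t_j^{\pm1}$ are the lifted eigenvalues of $x$ and the square roots are taken of odd order. So $\hat\theta^0=s_E$, and it remains to prove the following claim.

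\smallskip
\emph{If a solvable group $X\le\Sp(E)$ has no nonzero invariant isotropic subspace and $s_E$ is irreducible on $X$, then $E$ is spanned by an invariant frame $\F$ with the given form and with $\sigma_\F=s_E$.}
\smallskip

We use induction on $\dim E=2d$, and we may assume that $d>0$. Suppose that $X$ permutes the summands of a proper orthogonal decomposition of $E$. By uniqueness, $s_E$ is the product, over orbit representatives $E_i$, of the characters tensor induced from the $s_{E_i}$. So each $E_i$ satisfies the hypotheses for its stabilizer. The translates of the resulting frames together form the required frame.

Now assume that there is no such decomposition. Then $E$ is irreducible. Let $F$ be a minimal normal subgroup of $X$, which is elementary abelian of odd order. Pairing each homogeneous component of $E_F$ with its dual gives an orthogonal decomposition, so there is only one pair. Thus $F$ has prime order $q$ and $\CC_E(F)=0$.

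It follows that $s_E$ takes a constant value $\pm1$ on $F\setminus\{1\}$. By Clifford's theorem, $(s_E)_F$ has no trivial constituent. This forces $q=2^d+1$, and $(s_E)_F$ is the sum of the nontrivial characters of $F$. These characters are conjugate under $X$, and hence so are the nonidentity elements of $F$. Such an element therefore has all $q-1$ primitive $q$-th roots of unity as eigenvalues on $E$. So $2^d\le2d$, that is, $d\le2$.

The normalizer of $F$ in $\Sp_2(2)\cong\mathrm{Sym}(3)$ or $\Sp_4(2)\cong\mathrm{Sym}(6)$ is $\AGL_1(q)$, so $X=\AGL_1(q)$. Take a nonzero vector fixed by a Sylow $2$-subgroup of $X$. Its $F$-orbit is an $X$-invariant simplex spanning $E$. As $X$ is $2$-transitive on this simplex, the given form is the form of the frame. Finally, $\sigma$ and $s_E$ have the same values on $F$.
\end{proof}

\section{A packing inequality}

Let $H$ act on an abelian $2$-group $A$, and let $V$ be a simple $kH$-module. A {\bf cubical structure} on $V$ is an $H$-conjugacy class of pairs $(\Delta,\eta)$, where $\Delta$ is a cube in $A$ and $\eta$ is an isomorphism type of $kH_\Delta$-modules such that
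\[V\cong\Ind_{H_\Delta}^H(\sigma\otimes\eta).\]
Its {\bf size} is the number of points of $\Delta$ fixed by a vertex of $\sigma\otimes\eta$.

\begin{thm}\label{pack}
Suppose that $H$ is solvable and that $V$ has vertex $Q$. Then the sizes of all the cubical structures on $V$ add up to at most $|A^Q|$.
\end{thm}

\begin{proof}
A cubical structure gives a grading $V=\bigoplus_\Delta V_\Delta$, where $\Delta$ runs over an orbit of cubes and $V_\Delta=\sigma_\Delta\otimes\eta_\Delta$. For $a\in A$, put
\[X(a)=\bigoplus_{\Delta\ni a}[a]\otimes\eta_\Delta,\qquad M(a)=\bigoplus_{\Delta\ni a}V_\Delta .\]
These are $kH_a$-modules, and $M(a)$ is a direct summand of $V_{H_a}$. The $kH$-module
\[X=\bigoplus_aX(a)=\bigoplus_\Delta k\Delta\otimes\eta_\Delta\]
is graded by $A$. Inclusion and orthogonal projection give $H$-maps $\iota:V\to X$ and $\rho:X\to V$. We mark the objects belonging to a second cubical structure with a tilde, and we call its cubes $\Gamma$.

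\smallskip
\emph{Step 1. The map $T\mapsto\tilde\rho\,T\iota$, from graded $H$-homomorphisms $X\to\tilde X$ to $\End_H(V)=k$, is injective.}

Such a $T$ is a family of linear maps $T_{a,\Delta,\Gamma}:\eta_\Delta\to\tilde\eta_\Gamma$ with $a\in\Delta\cap\Gamma$. The component of $\tilde\rho\,T\iota$ from $V_\Delta$ to $\tilde V_\Gamma$ is
\begin{equation}\label{eq:comp}
u\otimes v\longmapsto\sum_{a\in\Delta\cap\Gamma}(u,e_a)\,\tilde e_a\otimes T_{a,\Delta,\Gamma}\,v .
\end{equation}
By Lemma \ref{rado}(b), this vanishes only if every $T_{a,\Delta,\Gamma}$ does.

\smallskip
\emph{Step 2. Let $a\in\Delta$, $U=H_\Delta$ and $\eta=\eta_\Delta$. Then $U$ is transitive on $\Delta$, and the modules $\eta_{U_a}$ and $X(a)$ are simple.}

By Step 1, $X$ has only scalar graded endomorphisms. So $H$ is transitive on the pairs $(a,\Delta)$ with $a\in\Delta$. Hence $X(a)=\Ind_{U_a}^{H_a}\eta$ and $\End_{H_a}(X(a))=k$. In particular, $\End_{U_a}(\eta)=k$. Now apply part (b) and then part (a) of Lemma \ref{brick}.

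\smallskip
\emph{Step 3. The module $M(a)$ is indecomposable with simple head $X(a)$.}

Let $P$ be the projective cover of the $kU$-module $\sigma\otimes\eta$. The projective module $\Ind_{U_a}^{H_a}(P_{U_a})$ maps onto $M(a)$. In turn, $M(a)$ maps onto $X(a)$ by $u\otimes v\mapsto(u,e_a)[a]\otimes v$. The index $|U:U_a|=|\Delta|$ is odd, and $\dim\sigma$ is a power of $2$. So by Lemma \ref{vertex}(b), this projective module has dimension
\[|H_a:U_a|\,|U_a|_2(\dim\eta)_{2'}=|H_a|_2(\dim X(a))_{2'}.\]
By the same lemma, it is the projective cover of $X(a)$.

\smallskip
\emph{Step 4. If $X(a)\cong\tilde X(a)\ne0$ for some $a$, then the two cubical structures coincide.}

There is a graded isomorphism $T:X\to\tilde X$. Let $S$ be its inverse. The part of $T$ supported on one $H$-orbit of triples $(a,\Delta,\Gamma)$ is again a graded homomorphism. So by Step 1, $T$ is supported on a single orbit, and so is $S$. Since $ST=1$, the two orbits are the same.

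Fix a triple $(a,\Delta,\Gamma)$ in this orbit, and put $U=H_\Delta$, $\eta=\eta_\Delta$ and $Y=H_\Delta\cap H_\Gamma$. Let $\mathcal S\subseteq\Delta\cap\Gamma$ be the set of $b$ such that $(b,\Delta,\Gamma)$ lies in the orbit. Then $\mathcal S$ is a single $Y$-orbit. For $b\in\mathcal S$, write $T_b$ and $S_b$ for the corresponding components.

The equation $ST=1$ gives $1_\eta=\Tr_{Y_a}^{U_a}(S_aT_a)$. By Higman's criterion, and because $|U:U_a|$ is odd, $Y_a$ contains a vertex $Q_1$ of the $kU$-module $\eta$. By Lemma \ref{antipode}(b), $Y_a$ is therefore transitive on the antipodes of $a$ in $\Delta$.

By Step 1, the composite $(\tilde\rho\,T\iota)(\rho\,S\tilde\iota)$ is a nonzero scalar. Compute its component from $\tilde V_\Gamma$ to itself using \eqref{eq:comp}. It is a sum of conjugates of terms that contain a factor $(e_b,e_c)$ with $b,c\in\mathcal S$. So by \eqref{eq:anti}, $\mathcal S$ contains two points that are antipodal in $\Delta$.

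As $Y$ is transitive on $\mathcal S$, the point $a$ has an antipode in $\mathcal S$. Hence all its antipodes lie in $\mathcal S$, and the same holds for every point of $\mathcal S$. Any two points have a common antipode, so $\mathcal S=\Delta$. Thus $\Delta\subseteq\Gamma$, and by symmetry $\Delta=\Gamma$.

Now $Y=U$, and $T_a:\eta\to\tilde\eta_\Delta$ is an isomorphism of simple $kU_a$-modules. The sum $\sum_{b\in\Delta}T_b$ is a $U$-homomorphism. Suppose that it is zero. Since $a$ is the only fixed point of $Q_1$ on $\Delta$, the identity $1_\eta=\sum_{b\ne a}T_a^{-1}T_b$ is then a sum of relative traces from proper subgroups of $Q_1$. This is impossible, because $\eta_{Q_1}$ has a summand of odd dimension. Therefore $\eta\cong\tilde\eta_\Delta$.

\smallskip
\emph{Step 5. The count.}

Fix $a\in A^Q$. By Steps 3 and 4, the nonzero modules $M(a)$ for the various cubical structures are pairwise nonisomorphic indecomposable summands of $V_{H_a}$. By the Krull--Schmidt theorem, their direct sum is isomorphic to a summand of $V_{H_a}$. So the numbers $m(M(a))$ add up to at most $m(V)$.

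On the other hand, consider one structure, of size $w$. Then
\[\sum_{a\in A^Q}m(M(a))=\sum_\Delta|\Delta^Q|\,m(V_\Delta)=w\,m(V)\]
by \eqref{eq:m}, where $\Delta$ runs over the cubes for which $Q$ is a vertex of $V_\Delta$. Summing over all the structures proves the theorem.
\end{proof}

\section{Gradings by a quotient}

Throughout this section, a solvable group $G$ acts on an abelian $2$-group $A$ and stabilizes a frame $\F$ with span $W$. We also fix a $kG$-module $\eta$ such that $\sigma_\F\otimes\eta$ is simple. Our aim is to compare the gradings of $\eta$ by $A/W$ with its gradings by $A$.

Choose $Q_1$, $a$, $b$ and $Q$ as in Lemma \ref{antipode}, for the cube with centre $0$. Let $t(\F)$ be the number of antipodes of $a$ fixed by $Q$. For a normal subgroup $K$ of $G$ that centralizes $W$, put
\[\ell_K(X)=|X:X'(X\cap K)|\qquad\text{and}\qquad
\mu_K(\F)=t(\F)\,\frac{\ell_K(Q)}{\ell_K(Q_1)} .\]
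The number $\mu_K(\F)$ does not depend on the choices made. It is unchanged if we replace $\eta$ by a module that induces it from a subgroup containing $K$.

\begin{lem}\label{mu}
Let $K\le R$ be normal subgroups of $G$ that centralize $W$.
\begin{enumerate}
\item Let $\mathcal L$ and $\mathcal L_1$ be the groups of restrictions to $Q_1\cap R$ of the linear characters of $Q$ and of $Q_1$, respectively, that are trivial on $Q_1\cap K$. Then $\mu_K(\F)=|\mathcal L:\mathcal L_1|\,\mu_R(\F)$.
\item If $\F_0\subseteq\F$ is $G$-invariant, then $\mu_K(\F_0)\le\mu_K(\F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $Q_1\cap R\le Q$. We have $|\mathcal L|=\ell_K(Q)/\ell_R(Q)$ and $|\mathcal L_1|=\ell_K(Q_1)/\ell_R(Q_1)$, which gives (a).

For (b), let $X$ be the stabilizer in $Q_1$ of the part of $b$ that belongs to $\F_0$. Then $\mu_K(\F_0)=t(\F_0)\ell_K(X)/\ell_K(Q_1)$. The group $X$ is transitive on the set $\mathcal B$ of Lemma \ref{sign} for $\mathcal E=\F\setminus\F_0$, with point stabilizer $Q$. So
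\[\ell_K(X)\le|X:X'Q|\,\ell_K(Q)\le|\mathcal B^Q|\,\ell_K(Q).\]
Finally, $t(\F_0)|\mathcal B^Q|\le t(\F)$ because $Q\le X$.
\end{proof}

\begin{thm}\label{quot}
If $K\NM G$ acts trivially on $A$, then
\[\gr(\eta,A/W)\le\mu_K(\F)\,\gr(\eta,A).\]
\end{thm}

\begin{proof}
We use induction on $|\F|$, then on $|A|$, and then on $|G|$. The result is trivial if $\F$ is empty, so let $n=|\F|>0$. By Lemma \ref{mu}(a), we may assume that $K=\CC_G(A)$. By Lemma \ref{grad}(c), we may assume that $\eta_K$ is homogeneous.

If $\CC_G(W)>K$, let $R/K$ be a minimal normal subgroup of $G/K$ contained in $\CC_G(W)/K$. Then $W\le A^R<A$. There are three cases.

\smallskip
\emph{Case 1. $\CC_G(W)>K$ and $|R/K|$ is odd.}

Here $A=[A,R]\times A^R$ and $A/W=[A,R]\times A^R/W$. Apply Lemma \ref{grad}(a) to the two projections onto $[A,R]$, and apply the inductive hypothesis to their fibres.

\smallskip
\emph{Case 2. $\CC_G(W)>K$ and $R/K$ is a $2$-group.}

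By Lemma \ref{vertex}(d), every $A/W$-grading is supported on $(A/W)^R$. Consider the $G$-map
\[(A/W)^R\longrightarrow\mathcal Z=\Hom(R/K,W),\qquad x+W\longmapsto(r\mapsto rx-x).\]
Its nonempty fibres are affine spaces over $A^R/W$. Let $\mathcal G$ be the set of $\mathcal Z$-gradings of $\eta$ that come from $A/W$-gradings.

Let $\eta_z$ be a nonzero component of a member of $\mathcal G$, and note that $R\le G_z$. By Lemma \ref{affine}, the inductive hypothesis and Lemma \ref{grad}(b), the number of gradings of $\eta_z$ by the fibre over $z$ is at most
\[\gr(\eta_z,A^R/W)\le\mu_R(\F)\,\gr(\eta_z,A^R)\le\mu_R(\F)\,\gr(\eta,A).\]
By Lemmas \ref{grad}(a) and \ref{mu}(a), it now suffices to show that $|\mathcal G|\le|\mathcal L:\mathcal L_1|$. We do this with Lemma \ref{colour}.

Suppose that $Q_1$ is a vertex of $\eta_z$. Define a linear character of $Q_1\cap R$ by
\[\lambda_z(r)=(-1)^{f(z(r),b)}.\]
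The module $\eta_z$ is induced from the stabilizer of a point of the fibre over $z$. So $Q_1$ fixes some point $x+W$ of this fibre. Since $Q$ fixes $b$, the map $g\mapsto(-1)^{f(gx-x,b)}$ is a linear character of $Q$. It extends $\lambda_z$ and is trivial on $Q_1\cap K$. Thus $\lambda_z\in\mathcal L$, and we colour $z$ by the coset $\lambda_z\mathcal L_1$.

Suppose that $z\ne\tilde z$ have the same colour. Put $y=z-\tilde z$ and $Y=G_z\cap G_{\tilde z}$. The character $\lambda_z\lambda_{\tilde z}^{-1}\in\mathcal L_1$ is $Q_1$-invariant, so
\[f(y(r),gb)=f(y(r),b)\qquad\text{for all $g\in Q_1$ and $r\in Q_1\cap R$.}\]
Now $Q_1$ is transitive on the antipodes of $a$, and $R=(Q_1\cap R)K$ by Lemma \ref{vertex}(d). Hence $y(R)$ is orthogonal to every difference of two antipodes of $a$. This means that $y(R)\le\bigoplus_i\langle a_i\rangle$.

The subspace $y(R)$ is nonzero and $Y$-invariant. Let $I$ be the set of indices $i$ on which it has a nonzero projection. Then $Y$ permutes the points $a_i$ with $i\in I$. Let $h\in\End_k(\sigma)$ be the tensor product of the maps $u\mapsto(u,e_{a_i})e_{a_i}$ for $i\in I$ and of the identity maps on the other factors. Then $h$ is nonzero and nilpotent, and it commutes with $Y$.

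Let $\varepsilon$ and $\tilde\varepsilon$ be the projections onto the components at $z$ and $\tilde z$ of two members of $\mathcal G$. Since $\sigma\otimes\eta$ is simple, $\Tr_Y^G(h\otimes\varepsilon\tilde\varepsilon)$ is a scalar $c$. Multiplying by $1\otimes\varepsilon$ on the left and by $1\otimes\tilde\varepsilon$ on the right kills every term of the trace but one. We obtain $h\otimes\varepsilon\tilde\varepsilon=c\,(1\otimes\varepsilon\tilde\varepsilon)$. As $h$ is not a scalar, $\varepsilon\tilde\varepsilon=0$. So Lemma \ref{colour} applies.

\smallskip
\emph{Case 3. $\CC_G(W)=K$.}

Let $G_0$ be the kernel of the action of $G$ on the set $\F$. By Lemma \ref{antipode}(a), $G_0/K$ embeds in $\prod\AGL_1(q_i)$. The {\bf support} of a subgroup of $G_0$ is the set of simplices on which it acts nontrivially. The support of a simple $kG_0$-module is the support of any of its vertices. Collecting the simple summands of $\eta_{G_0}$ by their supports, we get a grading $\eta=\bigoplus_J\eta_J$ by the subsets $J$ of $\F$.

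We claim that this grading is compatible with every other one. Let $\eta_\omega$ be a nonzero component of a grading, with stabilizer $U$. Put $U_0=U\cap G_0$, and let $\kappa$ be a simple $kU_0$-submodule of $\eta_\omega$. The $kG_0$-submodule of $\eta$ generated by $\kappa$ is $\Ind_{U_0}^{G_0}\kappa$, and it is semisimple. Its simple summands are projective relative to a vertex of $\kappa$. By Lemma \ref{vertex}(c), their vertices and those of $\kappa$ all have order $|Q_1\cap G_0|$. So these summands all have the same support, and $\kappa$ lies in a single $\eta_J$. As $\eta_\omega$ is semisimple for $U_0$, the claim follows.

By Lemma \ref{grad}(b) and induction on $|G|$, we may therefore assume that $\eta=\eta_J$ for a $G$-invariant set $J$. By Lemma \ref{vertex}(c), $J$ is the support of $Q_1\cap G_0$ for every vertex $Q_1$ of $\eta$. The set $J$ is not empty. Otherwise, $Q_1/(Q_1\cap G_0)$ would be a $2$-subgroup of $\mathrm{Sym}(n)$, of order less than $2^n$, acting transitively on at least $2^n$ antipodes. Let $W_0$ be the span of $\F_0=\F\setminus J$.

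Now let $\eta_\omega$ be a nonzero component of an $A/W$-grading, with $U$ and $U_0$ as above. The group $U_0/K$ has a normal $2$-complement $B/K$, and $B\NM U$. Since $U$ contains a vertex of $\eta$, the group $U_0$ acts nontrivially on each $\Sigma_i\in J$. As $\sigma\otimes\eta_\omega$ is simple, Lemma \ref{antipode}(a) shows that the image of $U_0$ on $\Sigma_i$ is a normal subgroup of $\AGL_1(q_i)$. So this image contains the translations, and $B$ fixes no nonzero vector of $W/W_0$.

By coprime action, $B$ fixes a unique point in the fibre of $A/W_0\to A/W$ over $\omega$. This point is then fixed by $U$. Hence every $A/W$-grading lifts to an $A/W_0$-grading. By induction and Lemma \ref{mu}(b),
\[\gr(\eta,A/W)\le\gr(\eta,A/W_0)\le\mu_K(\F_0)\,\gr(\eta,A)\le\mu_K(\F)\,\gr(\eta,A).\qedhere\]
\end{proof}

\section{Proof of Theorem A and Corollary B}

For the induction we need a version relative to a central subgroup. Theorem \ref{thm:A} is the case $Z=1$.

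\begin{thm}\label{main}
Let $G$ be solvable, and let $\varphi\in\IBr(G)$ have vertex $Q$. Let $Z\le\ZZ(G)$ be a $2$-subgroup and $\lambda\in\Irr(Z)$. Then the set $L(\varphi|\lambda)$ of lifts of $\varphi$ lying over $\lambda$ satisfies
\[|L(\varphi|\lambda)|\le|Q:Q'Z|.\]
\end{thm}

\begin{proof}
We use induction on $|G:Z|_2$ and then on $|G:\ZZ(G)|_{2'}$. Let $P=\OO_2(G)$, and let $N$ be a Hall $2'$-subgroup of $\OO_{2,2'}(G)$.

\smallskip
\emph{Step 1. We may assume that $[P,N]\ne1$.}

Suppose that $[P,N]=1$, so that $N\NM G$. Assume first that $N$ is central. Since $NP/P$ contains its centralizer in $G/P$, we have $G=P\times N$. Then $\varphi$ is linear and $Q=P$. The members of $L(\varphi|\lambda)$ correspond to the linear characters of $P$ that extend $\lambda$, so the bound holds.

Now assume that $N$ is not central. Choose $\theta\in\Irr(N)$ under $\varphi$, and put $U=G_\theta$. By the Clifford correspondences for ordinary and Brauer characters, induction is a bijection $L(\varphi_\theta|\lambda)\to L(\varphi|\lambda)$, where $\varphi_\theta$ is the Clifford correspondent of $\varphi$.

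Apply Lemma \ref{triple}, and write $\varphi_\theta=\hat\theta^0\varphi^*$ with $\varphi^*\in\IBr(\tilde U/N)$. As $|Z^*|$ is odd, $Z$ lifts to a central subgroup of $\tilde U$, on which $\hat\theta$ is a multiple of a linear character. So $L(\varphi_\theta|\lambda)$ injects into the set of lifts of $\varphi^*$ over one fixed linear character of $Z$.

The product $\hat\theta^0\varphi^*$ is projective relative to a vertex of $\varphi^*$ in $\tilde U$, and $\hat\theta(1)$ is odd. By Lemma \ref{vertex}(a), that subgroup is also a vertex of the product. Hence a vertex of $\varphi^*$ is isomorphic to $Q$, by an isomorphism that respects $Z$. In $\tilde U/N$ the first induction parameter is no larger than before. The second is at most $|G:N|_{2'}<|G:\ZZ(G)|_{2'}$. So the inductive hypothesis gives the result.

\smallskip
\emph{Step 2. Put $R=[P,N]Z$ and $A=\Lin(R/Z)$. Then $Z<R\NM G$ and
\[|Q:Q'Z|=|A^Q|\,|Q:Q'R|.\]}

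By the Frattini argument and coprime action, $R\NM G$ and $G=R\,\NN_G(N)$. Since $[P,N]=[P,N,N]\ne1$, we have $R>Z$, and $N$ has no nontrivial fixed points on $R/R'Z$. So $R\cap\NN_G(N)=\CC_R(N)\le R'Z$, and $G/R'Z$ splits over $R/R'Z$. As $R\le Q$, the group $Q/R'Z$ also splits over $R/R'Z$. The formula follows.

\smallskip
\emph{Step 3. We have
\begin{equation}\label{eq:sum}
|L(\varphi|\lambda)|\le\sum_{(\F,\eta)}\gr(\eta,A/W)\,\ell_R(Q_1).
\end{equation}
Here $(\F,\eta)$ runs over the $G$-classes of pairs consisting of a frame $\F$ in $A$ and a character $\eta\in\IBr(G_\F)$ with $(\sigma_\F\eta)^G=\varphi$. Also, $W$ is the span of $\F$, and $Q_1$ is a vertex of $\eta$.}

Let $\chi\in L(\varphi|\lambda)$ lie over $\theta\in\Irr(R)$, and put $U=G_\theta$. Apply Lemma \ref{triple} to $\theta$. By the Clifford correspondence, $\chi=(\hat\theta\psi^*)^G$ for some $\psi^*\in\Irr(\tilde U/R\,|\,\lambda^*)$. Since $\chi^0$ is irreducible, so are $\hat\theta^0$ and $\xi=(\psi^*)^0$. As $Z^*$ is a $2$-group, we may regard both of them as Brauer characters of $U$.

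Theorem \ref{spin} gives a $U$-invariant frame $\F$ with $\hat\theta^0=\sigma_\F$. This frame lies in $A$, because $Z\le\ZZ(\theta)$. We choose $\tilde U$, $\hat\theta$ and $\F$ for one $\theta$ in each $G$-orbit that occurs, and we transport them to the other members of the orbit.

The lift $\chi$ is determined by $\theta$ and $\psi^*$. Since $|U:R|_2<|G:Z|_2$, the inductive hypothesis applies to $\tilde U/R$ and $Z^*$. So each $G$-class of pairs $(\theta,\xi)$ accounts for at most $|Q_1:Q_1'R|=\ell_R(Q_1)$ lifts, where $Q_1$ is a vertex of $\xi$ in $U$.

By Theorem \ref{spin}(c), all the characters $\theta$ with a given frame $\F$ lie over the same linear character of $R'Z$. This linear character is $G_\F$-invariant. Let $\Omega_\F$ be the set of all irreducible characters of $R$ lying over it. As $R/R'Z$ is abelian, $A$ acts transitively on $\Omega_\F$ by multiplication. The stabilizer of a point is $W$, by Theorem \ref{spin}(a). Thus $\Omega_\F$ is an affine $G_\F$-space over $A/W$.

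Put $\eta=\xi^{G_\F}$. Then $(\sigma_\F\eta)^G=\varphi$, and $Q_1$ is a vertex of $\eta$. The pair $(\theta,\xi)$ is given by a component of an $\Omega_\F$-grading of $\eta$. So at most $\gr(\eta,\Omega_\F)$ classes of pairs $(\theta,\xi)$ lead to the class of $(\F,\eta)$. Now \eqref{eq:sum} follows from Lemma \ref{affine}.

\smallskip
\emph{Step 4. The final count.}

The group $R$ acts trivially on $A$. For each pair $(\F,\eta)$, a vertex of $\sigma_\F\eta$ is conjugate to $Q$. So Theorem \ref{quot}, applied to $G_\F$ with $K=R$, gives
\[\gr(\eta,A/W)\,\ell_R(Q_1)\le\gr(\eta,A)\,t(\F)\,|Q:Q'R|.\]

Take an $A$-grading of $\eta$ with a nonzero component $\eta_\delta$, and let $\Delta$ be the cube with frame $\F$ and centre $\delta$. By Lemma \ref{rado}(a), $G_\Delta$ is the stabilizer of $\delta$ in $G_\F$. So $(\Delta,\eta_\delta)$ is a cubical structure on the simple module affording $\varphi$. Its size is at least $t(\F)$, by Lemma \ref{antipode}(b). This structure determines the class of $(\F,\eta)$ and the grading, again by Lemma \ref{rado}(a). Theorem \ref{pack} therefore yields
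\[\sum_{(\F,\eta)}\gr(\eta,A)\,t(\F)\le|A^Q|.\]
Combining these inequalities with \eqref{eq:sum} and Step 2, we conclude that
\[|L(\varphi|\lambda)|\le|A^Q|\,|Q:Q'R|=|Q:Q'Z|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Let $Q$ run over representatives of the conjugacy classes of $2$-subgroups of $G$. By Theorem \ref{IN}, the number of $\varphi\in\IBr(G)$ with vertex $Q$ is the number of $2$-weights $(Q,\tau)$. By Theorem \ref{thm:A}, each such $\varphi$ has at most $|Q:Q'|$ lifts.
\end{proof}

\end{document}
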